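# A short proof that the rank of a word-hyperbolic Kleinian group is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Weidmann proved that the rank of a torsion-free word-hyperbolic Kleinian group can be computed from a finite presentation. We give a short proof. The geometric part uses one move on labelled graphs and two thin polygons. Virtual fibres are handled by showing that the rank relative to a virtual fibre is attained in a finite quotient, so the algorithm never has to recognise one. No reduction to one-ended groups is needed.

## 1. Introduction

The *rank* $\operatorname{rk}G$ of a group $G$ is the least size of a generating set. Let $\mathcal M$ be the class of torsion-free word-hyperbolic groups that admit a properly discontinuous isometric action on $\mathbb H^3$.

**Theorem A** (Kapovich–Weidmann [KW2]). *There is an algorithm which, given a finite presentation of a group $G\in\mathcal M$, computes $\operatorname{rk}G$.*

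Call a subgroup $H\le G$ *wide* if it contains the kernel of a homomorphism $G_1\to\mathbb Z$, where $G_1$ has finite index in $G$. The homomorphism may be trivial, so subgroups of finite index are wide. We prove the following statement, which implies Theorem A (see §2).

**Theorem 1.** *There is an algorithm which computes $\operatorname{rk}G$ from a finite presentation of $G$, provided that $G$ is torsion-free and word-hyperbolic and every finitely generated subgroup of $G$ is quasiconvex or wide.*

### Previous work

The proof in [KW2] has three parts.

1. It reduces to one-ended groups, using Gerasimov's algorithm for counting ends and Grushko's theorem.
2. It shortens a generating tuple until either the whole tuple is short or a short subtuple generates a virtual fibre. This rests on the Nielsen theory for actions on hyperbolic spaces developed in the 57-page paper [KW1]. That paper also solves the rank problem for torsion-free locally quasiconvex hyperbolic groups.
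3. It recognises virtual fibres algorithmically, computes the associated fibrations and intersections of conjugates, and solves a relative rank problem in virtually cyclic groups.

The simplest known substitute for part 2 is the method of shortest carrier graphs, due to White [Wh] and Souto [So1, So2]. Its central result, on "chains of bounded length", is proved in [Bi, Appendix A] using edge lengths relative to thickened convex hulls in $\mathbb H^3$. That result concerns a given hyperbolic metric, and it does not replace part 3. Weidmann and Weller [WW] extend the methods of [KW1] to relatively hyperbolic groups by means of folds and a combination theorem.

### What is new

* **Part 3 becomes one elementary existence lemma** (Lemma 2): the rank relative to a wide subgroup is attained in a finite quotient. A blind search then computes this relative rank. The algorithm never finds a fibration, a surface group or a presentation of a subgroup.
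* **Part 2 gets a one-page proof in the Cayley graph** (Proposition 4), with an explicit constant. It uses one thin quadrilateral and one thin heptagon. It needs no boundary, convex hulls, local-to-global principle or combination theorem.
* **Part 1 disappears.** We use only that the graph carries each generator of $G$, so free decompositions play no role.

Theorem 1 also contains the locally quasiconvex case from [KW1]. In §6 we recover the finiteness theorem for Nielsen classes from [KW2].

Several ideas are borrowed. Growing a short part of a generating set step by step is the strategy of [KW1, KW2], and doing so in a shortest graph is Souto's idea. Shortening a labelled graph by reattaching an arc goes back at least to Arzhantseva and Ol'shanskii [AO]. Case 1 of Lemma 2 adapts an argument from [KW2, §5]. That a rank attained in a finite quotient can be found by search is well known; see the introduction of [KN]. No result of [KW1, KW2] or of the carrier graph literature is assumed.

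## 2. Conventions and quoted results

Let $G$ be a word-hyperbolic group, given by a finite presentation with generating set $S\neq\emptyset$. Write $|g|$ for word length and $d(g,h)=|g^{-1}h|$. We regard a geodesic $[g,h]$ in the Cayley graph as a set of vertices.

Fix an integer $\delta\ge1$ such that each side of a geodesic triangle lies within $\delta$ of the union of the other two. Cutting along diagonals shows that in a geodesic polygon with at most $2^j+1$ sides, each side lies within $j\delta$ of the union of the others. We use $2\delta$ for quadrilaterals and $3\delta$ for heptagons.

A subgroup $H$ is *$\eta$-quasiconvex* if every geodesic with endpoints in $H$ lies within $\eta$ of $H$. A finitely generated subgroup is quasiconvex if and only if it is undistorted, and cyclic subgroups are quasiconvex [BH, III.Γ.3].

We quote two algorithms, both uniform in the presentation.

**(A1)** One can compute $\delta$ [Pa].

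**(A2)** There is a procedure which, given a finite set $A\subset G$, halts if and only if $\langle A\rangle$ is quasiconvex. It then returns a quasiconvexity constant and decides membership in $\langle A\rangle$, hence also whether $\langle A\rangle=G$. See [Ka] or [KMW, §4]. (Apply these to the shortlex automatic structure, which is computable [E], and add $\delta$ to the constant.)

We also quote the two facts about 3-manifolds on which [KW2] relies.

**(K1)** If $M$ is a closed orientable hyperbolic 3-manifold, then a finitely generated subgroup of $\pi_1M$ either is convex cocompact or contains the fibre group of a finite cover of $M$ that fibres over the circle. This is tameness [Ag, CG] together with the covering theorem [Ca1]; see [Ca2, §8].

**(K2)** If $M$ is a noncompact orientable complete hyperbolic 3-manifold and $\pi_1M$ is word-hyperbolic, then $\pi_1M$ is isomorphic to a convex cocompact Kleinian group of infinite covolume. This is Thurston's hyperbolization theorem [Mo] applied to a compact core [Sc]. By another theorem of Thurston, all finitely generated subgroups of such a Kleinian group are convex cocompact [Mo, Proposition 7.1].

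*Theorem 1 implies Theorem A.* Let $G\in\mathcal M$ and let $H\le G$ be finitely generated. We must show that $H$ is quasiconvex or wide. It suffices to check this after intersecting both groups with the orientation-preserving subgroup. As $G$ is torsion-free, $\mathbb H^3/G$ is a manifold, so (K1) or (K2) applies. A convex cocompact subgroup is undistorted, hence quasiconvex. A subgroup containing the fibre group of a finite cover is wide. ∎

## 3. Wide subgroups

For $H\le G$, let $\operatorname{rk}(G\mid H)$ be the least size of a set $T$ with $\langle H,T\rangle=G$. Clearly $\operatorname{rk}(G\mid H)\ge\operatorname{rk}(Q\mid\pi H)$ for every epimorphism $\pi\colon G\to Q$.

We use the standard fact that an infinite virtually cyclic group maps with finite kernel onto $\mathbb Z$ or the infinite dihedral group $D_\infty$ [SW, §5].

**Lemma 2.** *If $H$ is a wide subgroup of a finitely generated group $G$, there is an epimorphism $\pi$ from $G$ onto a finite group $Q$ with $\operatorname{rk}(G\mid H)=\operatorname{rk}(Q\mid\pi H)$.*

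*Proof.* If $H$ has finite index, divide by its normal core. Otherwise, replacing $G_1$ by its normal core, we obtain subgroups $N\lhd G_1\lhd G$ with $[G:G_1]<\infty$, $G_1/N\cong\mathbb Z$ and $N\le H$.

*Case 1: $N$ is not normal in $G$.* There are finitely many conjugates $N^g=g^{-1}Ng$, and each is normal in $G_1$ with quotient $\mathbb Z$. If $N^g\ne N$ then $N^g\not\le N$, since a surjection $\mathbb Z\to\mathbb Z$ is injective. So $N^gN$ has finite index in $G_1$.

Choose $K\lhd G$ of finite index, contained in $N^gN$ for every $N^g\ne N$, and put $Q=G/K$. Suppose that a subgroup $L\ge H$ maps onto $Q$. Since $K$ normalises $N$ and $G=LK$ does not, some $g\in L$ has $N^g\ne N$. Then $L\ge N^gN\ge K$, so $L=G$. Thus the two relative ranks agree.

*Case 2: $N$ is normal in $G$.* Dividing by $N$, we may assume that $G$ has an infinite cyclic normal subgroup $\langle a\rangle$ of finite index $n$, and that $H$ is finite. Replacing $a$ by $a^2$, we may assume $n\ge2$. Put $Q=G/\langle a^n\rangle$, a group of order $n^2$.

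A subgroup $L$ that maps onto $Q$ contains $a^{1+jn}$ for some $j$. Hence $L$ is infinite, and

$$L=G\ \text{ if } L \text{ also contains } a^q \text{ for some } q \text{ dividing a power of } n. \tag{1}$$

Suppose that $L=\langle H,t_1,\dots,t_m\rangle$ maps onto $Q$. We may assume that some $t_i$ has infinite order. Indeed, if none does, then since $L$ is infinite, two elements of $H\cup\{t_1,\dots,t_m\}$ map to distinct reflections in $D_\infty$. They do not both lie in the finite group $H$. So one of them is a $t_i$, and we replace it by their product.

Say $t=t_1$ has infinite order. Then $t^n$ is a nontrivial power of $a$, so $t$ cannot invert $a$ and therefore commutes with it. Write $t^n=a^{qu}$, where $q$ divides a power of $n$ and $u$ is prime to $n$. Choose integers $x,y$ with $xu+yn^2=1$, and put
$$t'=t^xa^{nqy}.$$
As $x$ is prime to $|Q|$, the images of $t$ and $t'$ generate the same subgroup of $Q$. Also $(t')^n=a^{q(xu+yn^2)}=a^q$. By (1), $\langle H,t',t_2,\dots,t_m\rangle=G$. ∎

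## 4. Shortest graphs

From now on $G$ is torsion-free and word-hyperbolic. Fix an integer $\varepsilon_0\ge\delta$ such that $\langle c\rangle$ is $\varepsilon_0$-quasiconvex for each of the finitely many $c$ with $|c|\le12\delta$. By (A1) and (A2), we can compute $\varepsilon_0$.

Consider finite connected graphs $\Gamma$ in which each oriented edge $e$ has a label $\lambda(e)\in G$, with $\lambda(\bar e)=\lambda(e)^{-1}$. Loops, multiple edges and trivial labels are allowed. The label of a path is the product of the labels of its edges. The *length* of $e$ is $|\lambda(e)|$, and the length of $\Gamma$ is the sum of the lengths of its unoriented edges.

We say that $\Gamma$ is *generating* if every element of $G$ labels a closed path at some (equivalently, any) fixed vertex. It is *minimal* if it is shortest among the generating graphs with the same first Betti number.

If $u$ lies on a geodesic $[1,\lambda(e)]$, we can *subdivide $e$ at $u$* into two edges labelled $u$ and $u^{-1}\lambda(e)$. This preserves minimality.

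**Lemma 3** (sliding). *In a minimal graph, let $e$ be an edge and let $p$ be a path with the same initial vertex that uses neither $e$ nor $\bar e$. Then $d(\lambda(p),\lambda(e))\ge|\lambda(e)|$.*

*Proof.* Replace $e$ by an edge $e'$ from the end of $p$ to the end of $e$, labelled $\lambda(p)^{-1}\lambda(e)$. Substituting $pe'$ for $e$ turns each old path into a new one with the same endpoints and label. So the new graph is connected and generating, and it has the same Betti number. By minimality, $e'$ is no shorter than $e$. ∎

**Proposition 4.** *Let $\Gamma$ be minimal, and let $\Delta$ be a subgraph, possibly disconnected, containing all its vertices. Let $H_v$ be the group of labels of closed paths in $\Delta$ at $v$. Suppose that, for some integer $\varepsilon\ge\varepsilon_0$:*

*(i) for every vertex $v$ and every path $p$ in $\Delta$ starting at $v$, every geodesic $[1,\lambda(p)]$ lies within $\varepsilon$ of $H_v$;*

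*(ii) every edge outside $\Delta$ has length at least $16\varepsilon$.*

*Then $H_v=G$ for every $v$.*

*Proof.* Subdivide each edge outside $\Delta$ into two edges of length at least $8\varepsilon$. Orient both towards the new vertex, and call them *spokes*.

**Claim.** *Let $\sigma$ be a spoke starting at $v$, with label $w$. Let $p$ be a path in $\Delta$ from $v$ to $v'$, with label $g$. Then:*

*(a) $w$ is more than $6\delta$ from every geodesic $[1,g]$.*

*(b) If $\sigma'$ is a spoke starting at $v'$, with label $w'$, then $w$ is more than $6\delta$ from every geodesic $[g,gw']$, unless $\sigma'=\sigma$ and $g=1$.*

*Proof of the Claim.* Put $H=H_v$. Lemma 3 gives $d(w,H)=|w|\ge8\varepsilon$. Together with (i), this proves (a).

For (b), suppose that $d(w,gu)\le6\delta$ for some $u\in[1,w']$. If $\sigma'\ne\sigma$, subdivide $\sigma'$ at $u$. Then $gu$ labels a path from $v$ that avoids $\sigma$, contradicting Lemma 3.

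So assume $\sigma'=\sigma$ and $g\ne1$. Then $w'=w$ and $g\in H$, so $|w|\le d(w,g)\le6\delta+|u|$. Hence $d(u,w)\le6\delta$, and therefore $d(w,gw)\le12\delta$. Thus $c=w^{-1}gw$ generates an $\varepsilon$-quasiconvex subgroup, which is infinite because $G$ is torsion-free.

Choose $j$ so that a geodesic from $w$ to $wc^j=g^jw$ contains a point $z$ more than $|w|+2\delta$ from both ends. In the quadrilateral with corners $w,\,1,\,g^j,\,g^jw$, the point $z$ is more than $2\delta$ from the sides $[w,1]$ and $[g^j,g^jw]$. So it is within $2\delta$ of $[1,g^j]$, and $d(z,H)\le2\delta+\varepsilon$ by (i).

On the other hand, $z$ is within $\varepsilon$ of $w\langle c\rangle=\langle g\rangle w\subset Hw$, and every point of $Hw$ is at distance $|w|$ from $H$. Thus $|w|\le2\delta+2\varepsilon<8\varepsilon$. This contradiction proves the Claim.

Now suppose that some $s\in S$ is not in $H_v$. Choose a closed path at $v$ in the original graph, with label $s$, that crosses edges outside $\Delta$ as few times as possible. Write it as
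$$p_0\,e_1\,p_1\cdots e_n\,p_n\qquad(n\ge1),$$
where the $p_i$ are paths in $\Delta$ and the $e_i$ are edges outside $\Delta$. Write $e_i=\sigma_i\bar\tau_i$ with $\sigma_i,\tau_i$ spokes. We never have both $\tau_i=\sigma_{i+1}$ and $\lambda(p_i)=1$, for then $e_{i+1}=\bar e_i$ and we could delete $e_ip_ie_{i+1}$.

Let $a_i,m_i,b_i\in G$ be the labels of the initial segments of the path that end at the start, the subdivision vertex and the end of $e_i$, respectively. So $m_i$ lies on a geodesic $[a_i,b_i]$. Put $m_0=b_0=1$ and $a_{n+1}=m_{n+1}=s$.

Let $1\le i\le n$. Apply the Claim to $(\sigma_i,\bar p_{i-1},\tau_{i-1})$ and translate by $a_i$. Apply it also to $(\tau_i,p_i,\sigma_{i+1})$ and translate by $b_i$. We find that $m_i$ is more than $6\delta$ from each of

$$[m_{i-1},b_{i-1}],\quad[b_{i-1},a_i],\quad[b_i,a_{i+1}],\quad[a_{i+1},m_{i+1}]. \tag{2}$$

(For $i=1$ the first of these is a single point, and for $i=n$ the last is. Part (a) covers these points.) In particular, $d(m_i,m_{i\pm1})>6\delta$.

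Choose $i\in\{0,\dots,n+1\}$ with $|m_i|$ largest. Since $|m_1|>6\delta>|s|$, we have $1\le i\le n$. Then $m_i$ is more than $3\delta$ from each of

$$[1,m_{i-1}],\quad[1,m_{i+1}]. \tag{3}$$

Indeed, if $z\in[1,m_{i\pm1}]$ and $d(z,m_i)\le3\delta$, then $|z|\ge|m_i|-3\delta\ge|m_{i\pm1}|-3\delta$. This gives $d(z,m_{i\pm1})\le3\delta$ and hence $d(m_i,m_{i\pm1})\le6\delta$, which is false.

The six geodesics in (2) and (3), together with $[a_i,b_i]$, form a heptagon. The point $m_i$ lies on one side and is more than $3\delta$ from all the others. This is impossible. ∎

## 5. Proof of Theorem 1

### A test for subgroups

Given a finite set $A\subset G$, put $H=\langle A\rangle$. Run the following two procedures in parallel until one of them gives an output.

* **Procedure Q.** Run (A2). If it halts and finds that $H\ne G$, output a quasiconvexity constant for $H$.
* **Procedure F.** Search for a finite set $T$ with $\langle A,T\rangle=G$ and an epimorphism $\pi$ from $G$ onto a finite group $Q$ such that $|T|=\operatorname{rk}(Q\mid\pi H)$. On finding them, output the *candidate* $|A|+|T|$.

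The search in F is effective. Finite generating sets can be enumerated by looking for expressions of the elements of $S$ in terms of them. Finite quotients can be enumerated from the presentation, and $\operatorname{rk}(Q\mid\pi H)$ is a finite computation.

The test always halts. If $H$ is proper and quasiconvex, then Q gives an output. Otherwise $H$ is wide, and F gives an output by Lemma 2.

When F gives an output, we have $|T|\ge\operatorname{rk}(G\mid H)\ge\operatorname{rk}(Q\mid\pi H)=|T|$. So the candidate equals

$$|A|+\operatorname{rk}(G\mid\langle A\rangle). \tag{4}$$

### The algorithm

Put $k=|S|$ and $B_0=0$. For $i=0,1,\dots,3k$, do the following.

1. Test every subset of the ball of radius $6kB_i$ about $1$.
2. Let $\eta_i$ be the largest quasiconvexity constant output at this stage, or $0$ if there is none.
3. Put $B_{i+1}=16(\varepsilon_0+\eta_i+3kB_i)$.

Return the smallest candidate found at any stage.

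### Correctness

Let $r=\operatorname{rk}G\le k$. Every candidate is at least $r$. We must show that some candidate is at most $r$.

A rose labelled by a generating set of size $r$ is a generating graph, so minimal graphs with Betti number $r$ exist. Choose one, $\Gamma$, with as few edges as possible. If it has one vertex, it has $r$ edges. Otherwise every vertex has degree at least 3, since a vertex of degree 1 could be deleted, and one of degree 2 erased, without increasing the length. In that case $\Gamma$ has at most $3r-3$ edges.

So $\Gamma$ has at most $3k$ edges. Therefore one of the $3k+1$ disjoint intervals $(B_i,B_{i+1}]$ contains no edge length. Fix such an $i$, and let $\Delta$ consist of all the vertices and all the edges of length at most $B_i$.

For a vertex $v$, choose a spanning tree of the component of $\Delta$ containing $v$, and extend it to a spanning tree of $\Gamma$. This gives a free basis of $\pi_1(\Delta,v)$ that is part of a free basis of $\pi_1(\Gamma,v)$. Let $A_v$ be the set of labels of the former basis. Then $\langle A_v\rangle=H_v$ and

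$$|A_v|+\operatorname{rk}(G\mid H_v)\le r. \tag{5}$$

Each basis loop crosses each edge at most twice, so the elements of $A_v$ have length at most $6kB_i$. Thus $A_v$ was tested at stage $i$. If any of these tests produced a candidate, we are done by (4) and (5).

Otherwise every $H_v$ is proper and $\eta_i$-quasiconvex. Put $\varepsilon=\varepsilon_0+\eta_i+3kB_i$. We check the hypotheses of Proposition 4.

Edges outside $\Delta$ are longer than $B_{i+1}=16\varepsilon$, so (ii) holds. For (i), let $p$ be a path in $\Delta$ starting at $v$, and let $g$ be the label of a path in the spanning tree with the same endpoints. Then $|g|\le3kB_i$, and $\lambda(p)=hg$ for some $h\in H_v$. Any geodesic $[1,hg]$ lies within $\delta$ of $[1,h]\cup[h,hg]$, hence within $\varepsilon$ of $H_v$.

Proposition 4 now gives $H_v=G$, a contradiction. This proves Theorem 1, and with it Theorem A. ∎

## 6. Complement: Nielsen classes

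The same argument gives Theorem B of [KW2]. This section is not needed for Theorem A.

**Theorem 5.** *A group $G$ as in Theorem 1 has finitely many Nielsen classes of generating $k$-tuples, for each $k\geq 1$.*

*Proof.* A generating graph with Betti number $k$ determines a Nielsen class, namely that of the labels of a free basis of its fundamental group. The base vertex is irrelevant, because conjugating a generating tuple does not change its class. Subdividing, sliding and removing vertices of degree 1 or 2 are label-preserving homotopy equivalences, so they preserve the class.

These are the only modifications used in §§4–5, so those arguments apply to a shortest graph in any given class. Use the present $k$, and let $\eta_i$ be a quasiconvexity constant for all the quasiconvex subgroups generated by subsets of the $i$-th ball. We conclude that every class contains a tuple $(A,T)$ in which $A$ lies in a fixed ball and $H=\langle A\rangle$ is wide.

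Fix $A$. It suffices to move $T$ into a fixed finite set, using Nielsen moves on $T$ and multiplication of its entries on either side by elements of $H$. This is clear if $H$ has finite index. Otherwise use the notation of Lemma 2.

In Case 1, $H$ normalises $N$, since otherwise it would contain $K$. So some entry $t$ of $T$ does not normalise $N$. As $NtN=tN^tN\supset tK$, we can move $t$ into a fixed transversal of $K$. It still does not normalise $N$, so $\langle H,t\rangle\ge K$. The other entries can therefore be moved into the transversal too.

In Case 2, the entries matter only modulo $N$, and $G/N$ maps with finite kernel onto $\mathbb Z$ or $D_\infty$. So it suffices to treat these two groups, with $H$ finite. Multiplying by a reflection, arrange that at most one entry is a reflection, and none if $H$ contains one. By the Euclidean algorithm, arrange that just one of the remaining entries is nontrivial. This entry must generate the translation subgroup. Multiplying by a power of it turns the reflection entry, if there is one, into a fixed reflection. ∎
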